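# On the possible exponents of *strong* anomalous diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong anomalous diffusion, i.e. $\langle|x(t)-x(0)|^q\rangle\sim t^{\zeta(q)}$ with $\zeta$ nonlinear, is usually found with a $\zeta$ made of two straight pieces. We determine all the spectra that a smooth, steady, spatially periodic incompressible flow can have: they are exactly the convex functions with $0\le\zeta(q)\le q$.

We also solve the finer problem for the tails, $\mathrm{Prob}(|x(t)-x(0)|>t^h)\sim t^{-I(h)}$. Here the only constraint is that $I(h)/h$ be nondecreasing.

Each admissible spectrum is realized by a $C^\infty$ flow in a three-dimensional pipe whose Lagrangian motion is Bernoulli on the whole periodicity cell. If $\zeta(q)\ge\nu q$ with $1/2\le\nu<1$, the core of the distribution can be prescribed as well, as a Gaussian or Lévy-stable law of width $t^\nu$. The flows with such a core are $C^\infty$ limits of flows with standard diffusion.

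PACS numbers: 05.45.-a, 05.60.-k, 47.52.+j

## 1. Introduction

A tracer carried by an incompressible fluid, with no molecular noise, obeys $\dot{\mathbf x}=\mathbf u(\mathbf x,t)$. If $\mathbf u$ is periodic in space and the trajectories are chaotic, one expects the tracer to wander from cell to cell like a random walker. Its displacement $X_t=x(t)-x(0)$ along a given direction is then asymptotically Gaussian, and $\langle|X_t|^q\rangle$ grows like $t^{q/2}$.

Castiglione, Mazzino, Muratore-Ginanneschi and Vulpiani [1] gave numerical evidence that simple chaotic systems can behave very differently. In an oscillating cellular flow, in the standard map and in an intermittent map they found $\langle|X_t|^q\rangle\sim t^{\zeta(q)}$ with $\zeta$ nonlinear, and they called this *strong* anomalous diffusion. Their data were described by

$$\zeta(q)=\max\{\nu q,\;q-c_*\}.\tag{1}$$

They did not claim that (1) is universal, and they indicated how other shapes could be obtained by feeding a multiaffine random signal into a shear flow. In that example the scaling is put in through the statistics of the field. It leaves open which exponents can be generated by the dynamics in a single smooth periodic field.

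Here we answer this question completely for steady flows, for both the moments and the tails of $X_t$. A few elementary inequalities restrict the exponents. We prove that everything they allow occurs in a smooth and fully chaotic flow.

Section 2 recalls what is known and derives the restrictions. Section 3 contains the construction and the proofs. Section 4 collects some consequences and open problems.

## 2. A short review on the scaling exponents

### 2.1 Stochastic models and scaling arguments

The two-piece law is well understood for Lévy walks and related processes, where the second piece comes from rare long flights [2,3]. Vollmer et al. [4] and Giberti et al. [5] derive two-piece spectra, and relations among their parameters, by matching a self-similar core with a self-similar tail. They treat solvable slicer maps among other examples, and [5] points out that curved spectra have also been reported in other settings.

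Grahovac, Leonenko and Taqqu [6] studied the convexity of $\zeta$ and its Legendre duality with the large deviations of $\ln|X_t|/\ln t$ for general processes. We adopt their point of view.

### 2.2 Deterministic dynamics

For intermittent maps, Artuso and Cristadoro [7] obtained (1) from periodic orbit theory. Rigorous moment estimates are due to Melbourne and Török [8], Gouëzel and Melbourne [9], and Dedecker and Merlevède [10]. For Young towers with return-time tail $\sim n^{-\alpha}$, $\alpha>1$, the sharp exponent for $q\ge1$ is $\max\{q/2,\,q/\alpha,\,q+1-\alpha\}$ [9]. This is (1) with

$$\nu=\max\{1/2,\;1/(1+c_*)\}.\tag{2}$$

Smooth systems with prescribed limit theorems and ergodic properties have been constructed by Dolgopyat, Dong, Kanigowski and Nándori [11]. We know of no earlier description of the possible moment or tail spectra of smooth flows, and of no smooth periodic flow proved to have a strictly convex $\zeta$.

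### 2.3 About the meaning of *admissible*

Averages $\langle\cdot\rangle$ and probabilities $\mathbb P$ refer to a starting point uniformly distributed in a periodicity cell. In a steady incompressible field, $X_t$ has stationary increments and $|X_t|\le Ut$ for some $U$. When the limits exist we put

$$\zeta(q)=\lim_{t\to\infty}\frac{\ln\langle|X_t|^q\rangle}{\ln t},\qquad I(h)=-\lim_{t\to\infty}\frac{\ln\mathbb P(|X_t|>t^h)}{\ln t},\tag{3}$$

for $q>0$ and $0<h<1$. The value $I(h)=\infty$ is allowed.

- A function $\zeta$ on $(0,\infty)$ is *admissible* if it is convex and $0\le\zeta(q)\le q$.
- A function $I:(0,1)\to[0,\infty]$ is *admissible* if $I(h)/h$ is nondecreasing.

An admissible $I$ is nondecreasing, so it has at most countably many discontinuities. It need not be convex.

**Proposition 1.** *Let $X_t$ have stationary increments, satisfy $|X_t|\le Ut$, and not vanish identically. If $\zeta$ exists, it is admissible. The ratio $I(h)/h$ is nondecreasing on the set where $I$ exists.*

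*Proof.* Hölder's inequality gives convexity, and the speed bound gives $\zeta(q)\le q$. Write $X_s=X_{t+s}-(X_{t+s}-X_s)$, where the bracket has the law of $X_t$. Then

$$\langle|X_s|^q\rangle\le2^q\big(\langle|X_{t+s}|^q\rangle+\langle|X_t|^q\rangle\big).$$

If $\zeta(q)<0$, letting $t\to\infty$ gives $X_s=0$ for every $s$, which is excluded.

Now take $h<h'$, $h/h'<\lambda<1$ and $s=t^\lambda$. For large $t$ we have $s^{h'}\ge t^h+(t+s)^h$, so the same decomposition gives

$$\mathbb P(|X_s|>s^{h'})\le\mathbb P(|X_t|>t^h)+\mathbb P(|X_{t+s}|>(t+s)^h).$$

Hence $\lambda I(h')\ge I(h)$. Let $\lambda\downarrow h/h'$. ∎

The tails determine the moments through the usual Laplace argument.

**Lemma 2.** *Let $|X_t|\le Ut$, let $I$ be admissible, and suppose that the second limit in (3) equals $I(h)$ at each continuity point of $I$. If $I\equiv\infty$, suppose also that $\liminf_t\langle|X_t|^q\rangle>0$. Then*

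$$\zeta(q)=\max\Big\{0,\ \sup_{0<h<1}\,[hq-I(h)]\Big\}.\tag{4}$$

*Every admissible $\zeta$ has the form (4) with $I$ admissible. If $\zeta(q)\ge\nu q$ for all $q$, one can take $I=0$ on $(0,\nu)$.*

*Proof.* For the lower bound use $\langle|X_t|^q\rangle\ge t^{hq}\,\mathbb P(|X_t|>t^h)$. Continuity points give the full supremum, because they are dense and $I$ is nondecreasing. If $I\not\equiv\infty$, then $I(0^+)=0$ and the supremum is nonnegative. Otherwise the extra hypothesis gives the lower bound $0$.

For the upper bound, choose continuity points $h_1<\dots<h_k$ that cut $(0,1)$ into intervals shorter than $\varepsilon$, and put $h_{k+1}=1$. Then

$$\langle|X_t|^q\rangle\le t^{h_1q}+C\sum_{i=1}^kt^{h_{i+1}q}\,\mathbb P(|X_t|>t^{h_i}).$$

The exponent of the right side exceeds (4) by at most $\varepsilon q$.

Given an admissible $\zeta$, set $I(h)=\sup_{q>0}[hq-\zeta(q)]\ge0$. Then $I(h)/h=\sup_q[q-\zeta(q)/h]$ is nondecreasing, and $I=0$ on $(0,\nu)$ if $\zeta\ge\nu q$. The right side of (4) is clearly at most $\zeta(q)$.

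For the reverse inequality, take a supporting line of $\zeta$ at $q$. Its slope $h_0$ lies in $[0,1]$. If $h_0=0$, then $\zeta(q)=0$. Otherwise $I(h)\le h_0q-\zeta(q)$ for $h<h_0$, and we let $h\uparrow h_0$. ∎

## 3. Exact results

Let $D$ be the unit disc. We work in the pipe $\mathbb R\times D$, and $X_t$ is the displacement along its axis.

**Theorem 3.** *Let $I$ be admissible. There is a steady, divergence-free $C^\infty$ velocity field in the pipe, of period 1 along the axis and zero on the wall, with the following properties.*

*(a) The Lagrangian flow on the cell $(\mathbb R/\mathbb Z)\times D$ is Bernoulli with respect to volume, hence ergodic and mixing. It has a positive Lyapunov exponent almost everywhere.*

*(b) The tail exponent in (3) exists and equals $I(h)$ at every continuity point of $I$. The moment exponent exists for every $q>0$ and is given by (4).*

*(c) If $I=0$ on $(0,\nu)$ for some $\nu\in[1/2,1)$, the field can be chosen so that, in addition, $X_t/t^\nu$ converges in law to a nondegenerate symmetric stable variable of index $1/\nu$. For $\nu=1/2$ this is a Gaussian.*

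Together with Proposition 1 and Lemma 2, this shows that **a function is the moment spectrum of a smooth steady periodic incompressible flow if and only if it is admissible.** The same holds for tail spectra, up to their values at jumps.

The idea is to divide the pipe into coaxial shells, which we call lanes. Their widths decrease like a power of their index, while the speeds in them decrease faster than any power. This keeps the field smooth, and a lane with time scale $T$ still has volume $T^{-o(1)}$. In each lane a prescribed small fraction of the fluid is carried far along the axis and then brought back. A mixer reassigns the lanes after every turn around the axis.

Several ingredients are borrowed. Open channels between closed eddies are those of the cat's-eye flows of Childress and Soward [12]. Undoing a motion by its mirror image is the principle of Wilson's plug [13]. Slowing a motion to infinite order to keep it smooth goes back to Katok [14]. Elgindi and Zlatoš [15] realized a baker's map by rotating rectangles, with a planar field of limited regularity, and static mixers approximate the same map [16]. The existence of smooth Bernoulli flows is itself known [17]; what is new is the control of the displacement.

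Throughout, *flat* means vanishing together with all derivatives.

### 3.1 A cellular flow with a thin channel

On $(\mathbb R/\mathbb Z)\times[0,1]$ consider the stream function

$$\psi_\delta(x,s)=\ell(s)\sin2\pi x+\delta\,\kappa(s),\qquad0<\delta\le1.$$

Here $\ell$ is smooth, supported in $[1/4,3/4]$, and equal to $\sin5\pi s$ on $[2/5,3/5]$. The function $\kappa$ is smooth and nondecreasing, with $\kappa=0$ for $s\le2/5$ and $\kappa=1$ for $s\ge3/5$.

Let $\Psi_\sigma$ be the flow of $(\partial_s\psi_\delta,-\partial_x\psi_\delta)$ at time $\sigma$, and let $\Delta_\sigma$ be its $x$-displacement, measured on the real line. The *channel* is

$$\mathcal C_\delta=\{2/5<s<3/5,\ 0\le\psi_\delta\le\delta\}.$$

**Lemma 4.** *There is a constant $C$, independent of $\delta$ and $\sigma$, such that:*

*(i) $\mathcal C_\delta$ is invariant and has area at most $C\delta\ln(e/\delta)$;*

*(ii) $|\Delta_\sigma|\le C|\sigma|$ everywhere, and $|\Delta_\sigma|\le1/2$ outside $\mathcal C_\delta$;*

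*(iii) for each $\sigma>0$, the points of $\mathcal C_\delta$ with $\Delta_\sigma\ge\sigma/(C\ln(e/\delta))$ have area at least $\delta/C$.*

*Proof.* The lines $s=2/5$ and $s=3/5$ are invariant and $\psi_\delta$ is conserved, so $\mathcal C_\delta$ is invariant. On it, $|\sin5\pi s\,\sin2\pi x|\le\delta$. This gives (i).

The velocity is bounded uniformly in $\delta$. Outside the strip $2/5<s<3/5$, the lines $x\in\frac12\mathbb Z$ are invariant. Inside the strip these lines belong to $\mathcal C_\delta$, so no other orbit meets them. This gives (ii).

The integral of $\Delta_\sigma$ over an invariant set equals $\sigma$ times the integral of $\partial_s\psi_\delta$ over that set. Over the strip it is $\delta\sigma$. Over the strip minus $\mathcal C_\delta$ it is both linear in $\sigma$ and bounded, hence zero. Therefore

$$\int_{\mathcal C_\delta}\Delta_\sigma=\delta\sigma.$$

The points where $\Delta_\sigma<\delta\sigma/(2|\mathcal C_\delta|)$ contribute at most $\delta\sigma/2$. By (ii), the remaining points have area at least a constant times $\delta$. With (i), this gives (iii). ∎

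### 3.2 A steady flow mimicking a static mixer

**Coordinates.** Let $(r,\vartheta)$ be polar coordinates on $D$, and put $y=r^2\in[0,1]$ and $z=4\vartheta/\pi\in\mathbb R/8\mathbb Z$. The normalized volume is $dx\,dy\,dz/8$, so incompressibility of $\mathbf u=(\dot x,\dot y,\dot z)$ has its Cartesian form. A field that is smooth in $(x,y,z)$ and flat at $y=0,1$ is smooth in the pipe and extends smoothly by zero outside it.

**A profile.** Let $\Phi$ be the standard Gaussian distribution function. Fix a smooth $\theta:[0,1]\to[0,1]$ with $\theta'>0$ on $(0,1)$ and

$$\theta(1-s)=1-\theta(s),\qquad\theta(s)=s\ \text{ on }[\tfrac14,\tfrac34],\qquad\theta(s)=\Phi(-1/s)\ \text{ near }0.$$

Put $\xi=\Phi^{-1}\circ\theta$ and $\gamma=\Phi'\circ\xi$. Then

$$\theta'=\gamma\,\xi',\qquad\gamma'=-\xi\,\theta',\tag{5}$$

and $\theta'$ and $\gamma$ are flat at $0$ and $1$. As functions of $x$, we extend them by $\theta(x+1)=\theta(x)+1$ and $\gamma(x+1)=\gamma(x)$.

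**The lanes.** Cut $0<y<1$ into consecutive intervals $Y_j$, $j\in\mathbb Z\setminus\{0\}$, of lengths $w_j$. Give them fluxes $p_j$ and time scales $T_j$:

$$w_j=\frac1{2|j|(|j|+1)},\qquad p_j=\frac{e^{-\sqrt{|j|-1}}-e^{-\sqrt{|j|}}}2,\qquad T_j=\frac{w_j}{p_j}\sim\frac{2e^{\sqrt{|j|}}}{|j|^{3/2}}.\tag{6}$$

Both the $w_j$ and the $p_j$ sum to 1. Let $s\in[0,1]$ be the increasing affine coordinate on $Y_j$. Put $P_j=\sum_{i<j}p_i$ and

$$\beta(y)=P_j+p_j\theta(s),\qquad\text{so that }\ \beta'(y)=\theta'(s)/T_j\ \text{ on }Y_j.$$

We shall use the following smoothness rule.

**(R)** Suppose a function equals $\varepsilon_jF_j(x,s,z)$ on lane $j$, where $F_j$ is flat at $s=0,1$, its derivatives of each order are bounded uniformly in $j$, and $\varepsilon_j$ decays faster than any power of $|j|$. Then the function is smooth and flat at $y=0,1$.

Indeed, each $y$-derivative costs only a factor $1/w_j=O(j^2)$, so the sum over the lanes converges in every $C^k$ norm. In particular $\beta$ is smooth.

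Each lane carries an integer $n_j=-n_{-j}$, an amplitude $A_j\ge0$ and a gap $\delta_j\in(0,1]$. For now we require only that $(|n_j|+A_j)/T_j$ decay faster than any power of $|j|$.

**The eight sectors.** Divide the $z$-circle into eight unit intervals, each with a local coordinate $z\in[0,1]$. Fix a smooth nondecreasing $\chi(z)$, equal to $0$ near $z=0$ and to $1$ near $z=1$. Fix also a smooth $\rho(z)$ that vanishes near both ends and has $\rho'=1$ on $[1/4,1/2]$.

We use two kinds of divergence-free field:

$$\mathbf u=\nabla a\times\nabla b=(-a_zb_y,\,-a_xb_z,\,a_xb_y),\qquad a=a(x,z),\ \ b=b(y,z),\tag{7}$$

$$\mathbf u=(f'(z)K_y,\,-f'(z)K_x,\,W),\qquad K=K(x,y),\ \ W=W(x,y).\tag{8}$$

In the list below, a formula containing $j$ is meant on lane $j$.

1. *Flights.* Take $\mathbf u=\beta'(y)\,(n_j\chi'(z),\,0,\,1)$.
2. *Excursions.* Use (8) with $f=\rho$, $W=\beta'(y)$ and $K=A_jp_j\,\psi_{\delta_j}(x,s)$.
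3. *Delay.* Use (7) with $a=x$ and with $b$ defined by $b\big(y+c\chi'(z)G(y),z\big)=\beta(y)$. Here $G(y)=\int_0^yg\beta'$, where $g=\pm1$ on $Y_{\pm1}$ and $g=0$ elsewhere. The function $G$ is smooth and vanishes outside $Y_{-1}\cup Y_1$, so $b$ is well defined and smooth for small $|c|$.
4. Use (7) with $a=(1-\chi)x+\chi\theta(x)$ and $b=\beta(y)$.
5. *Quarter turn of each lane.* Use (8) with $f=\chi$, $W=\theta'(x)\beta'(y)$ and $K=-\frac\pi2p_j\gamma(x)\gamma(s)$.
6. Use (7) with $a=\theta(x)$ and $b=(1-\chi)\beta(y)+\chi\theta(y)$.
7. *Quarter turn of the whole section.* Use (8) with $f=\chi$, $W=\theta'(x)\theta'(y)$ and $K=\frac\pi2\gamma(x)\gamma(y)$.
8. Use (7) with $a=(1-\chi)\theta(x)+\chi x$ and $b=(1-\chi)\theta(y)+\chi\beta(y)$.

Near each interface between sectors the field is $(0,0,W)$, with the same $W$ on both sides. By (R), $\mathbf u$ is smooth and flat at $y=0,1$. It is periodic in $x$ and divergence-free.

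In sectors 3–8 we have $\dot x=0$ on the planes $x\in\mathbb Z$. A tracer can therefore change cell only in sectors 1 and 2.

### 3.3 Lagrangian chaos in the pipe

On each interface we use *flux coordinates* $(a,b)\in(0,1)^2$. Here $a$ is $x$ or $\theta(x)$, and $b$ is $\beta(y)$ or $\theta(y)$, chosen so that $W\,dx\,dy=da\,db$. Let $\Sigma$ be the entrance of sector 1, with the measure $d\mu=da\,db$.

**The return map.** Sector 1 adds the integer $n_j$ to $x$.

In sector 2 the pair $(x,s)$ changes only where $1/4\le s\le3/4$. There $\dot z=1/T_j$, and

$$(x,s)(z)=\Psi_{A_j\rho(z)}\big((x,s)(0)\big).\tag{9}$$

Since $\rho(1)=0$, the tracer leaves at the point where it entered. Sectors 1 and 2 are each crossed in time $1/\beta'(y)$.

The fields (7) conserve $a$ and $b$, so sectors 3, 4, 6 and 8 act as the identity in flux coordinates. The crossing time of sector 3 is

$$\int_0^1\frac{dz}{b_y}=\int_0^1\frac{1+c\chi'g\beta'}{\beta'}\,dz=\frac1{\beta'}+cg,\tag{10}$$

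with $\beta'$ and $g$ evaluated at the entrance.

In sector 7, equation (5) gives

$$\frac{d\,\xi(x)}{dz}=-\frac\pi2\chi'\,\xi(y),\qquad\frac{d\,\xi(y)}{dz}=\frac\pi2\chi'\,\xi(x).$$

Thus $(\xi(x),\xi(y))$ is rotated by $\pi/2$, which means $(a,b)\mapsto(1-b,a)$. The same computation in lane $j$ of sector 5 gives the opposite rotation, $(a,\hat b)\mapsto(\hat b,1-a)$, where $\hat b=(b-P_j)/p_j$. Composing, the return map to $\Sigma$ is

$$B(a,b)=\Big(1-P_j-p_j+p_ja,\ \frac{b-P_j}{p_j}\Big),\qquad P_j<b<P_j+p_j.\tag{11}$$

This is the generalized baker's map, isomorphic to the Bernoulli shift with weights $p_j$. Under $\mu$, the lanes $J_0,J_1,\dots$ visited on successive turns are independent, with law $(p_j)$.

Almost every point of each sector lies on a streamline that joins its two faces and along which $\dot z>0$. In sectors 1 and 2 this holds in the interior of every lane. For the fields (7) it holds whenever $a\notin\mathbb Z$ and $b$ differs from $0$, $1$ and all the $P_j$. In sectors 5 and 7 it holds inside each rectangle, because the streamlines follow circles in the variables $\xi$. By compactness, such streamlines are traversed in finite time.

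Up to a null set, the Lagrangian flow is therefore the suspension of $B$ under the return time $\tau$. By (10),

$$\tau=\tau_0+cg,\qquad\int\tau\,d\mu=\int\tau_0\,d\mu=8,\tag{12}$$

where $\tau_0$ does not depend on $c$, $n_j$, $A_j$ or $\delta_j$.

The flow is thus ergodic. By Abramov's formula its entropy is $-\frac18\sum p_j\ln p_j>0$. By Ruelle's inequality and incompressibility, its Lyapunov exponents are $\Lambda,0,-\Lambda$ with $\Lambda>0$.

**Lemma 5.** *The flow is weakly mixing for all but countably many small $c$.*

*Proof.* If it is not weakly mixing, there are $\lambda_c\ne0$ and a measurable $f_c$ on $\Sigma$ with $|f_c|=1$ and

$$f_c\circ B=e^{i\lambda_c(\tau_0+cg)}f_c.$$

Suppose this happens for uncountably many $c$. Since $\mathbb R^2\times L^2(\mu)$ is separable, there are such values $c$ and $c_k\ne c$ with $(c_k,\lambda_{c_k},f_{c_k})\to(c,\lambda_c,f_c)$. Put

$$F_k=f_{c_k}\bar f_c,\qquad\varepsilon_k=\lambda_{c_k}-\lambda_c,\qquad\varepsilon_k'=c_k\lambda_{c_k}-c\lambda_c.$$

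Then $F_k\to1$ in $L^2$. The pair $(\varepsilon_k,\varepsilon'_k)$ tends to zero, and it is nonzero because $\lambda_c\ne0$ and $c_k\neq c$. Denoting Birkhoff sums by a superscript,

$$(F_k\circ B^n)\,\bar F_k=\exp i\big(\varepsilon_k\tau_0^{(n)}+\varepsilon_k'g^{(n)}\big).\tag{13}$$

The mean of the left side tends to 1, uniformly in $n$.

Take $n=\lfloor1/(8|\varepsilon_k|+8\varepsilon_k'^2)\rfloor$. Along a subsequence, $8n\varepsilon_k\to\alpha\in[-1,1]$ and $8n\varepsilon_k'^2\to1-|\alpha|$. By the ergodic theorem, $\varepsilon_k\tau_0^{(n)}\to\alpha$ in $L^1$. The terms of $g^{(n)}$ are independent, with mean zero and variance $2p_1$.

By the central limit theorem, the mean of the right side of (13) tends to $\exp[i\alpha-p_1(1-|\alpha|)/8]$. This differs from 1 for every $\alpha\in[-1,1]$, a contradiction. ∎

Fix such a $c$ once and for all. Extend $\mathbf u$ by zero to a three-torus containing the cell.

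We now use Pesin's theorem: for a smooth flow on a compact manifold, an absolutely continuous invariant probability measure that is weakly mixing, and has no zero exponent other than the one along the flow, is Bernoulli [18]. Luo and Yang [19] prove this for all weakly mixing hyperbolic SRB measures, explicitly allowing zeros of the field. Part (a) of Theorem 3 follows.

### 3.4 *Strong* anomalous diffusion in the pipe

We now choose the parameters. List the rationals of $(0,1)$ as $r_0,r_1,\dots$, and put $h_j=r_k$ when $2^k$ is the largest power of 2 dividing $j$. Define

$$A_j=\eta_jT_j^{h_j},\qquad\eta_j=e^{-|j|^{1/4}},\qquad\delta_j\ln(e/\delta_j)=T_j^{-I(h_j)}.\tag{14}$$

If $I(h_j)=\infty$ or $T_j<1$, put instead $A_j=0$ and $\delta_j=1$. The equation for $\delta_j$ has a unique solution, since $\delta\ln(e/\delta)$ is an increasing bijection of $(0,1]$.

If (c) is not required, put $n_j=0$ and, by convention, $\nu=0$. Otherwise put

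$$n_j=\operatorname{sgn}j\quad(\nu=\tfrac12),\qquad n_j=\operatorname{sgn}j\cdot\big\lfloor e^{\nu\sqrt{|j|}}\big\rfloor\quad(\tfrac12<\nu<1).\tag{15}$$

By (6), these choices meet the decay requirement of Sec. 3.2, and

$$|n_j|\le C_{\nu'}T_j^{\nu'}\qquad\text{for every }\nu'>\nu.\tag{16}$$

**Lower bound on the tails.** Fix $h$ and a rational $h'\in(h,1)$ with $I(h')<\infty$. The positive $j$ with $h_j=h'$ form an arithmetic progression, along which the ratio of consecutive $T_j$ tends to 1. For large $t$, one of them therefore satisfies $8t\le T_j\le16t$.

For this lane, $j=O(\ln^2t)$ and $\ln(e/\delta_j)=O(\ln t)$. Hence

$$w_j=t^{-o(1)},\qquad A_j=t^{h'+o(1)},\qquad\delta_j=t^{-I(h')+o(1)}.$$

Consider tracers that start in the channel of this lane, in sector 2, with $1/4\le z\le3/8$. Up to time $t$ they stay where $\rho'=1$. By (9) they follow $\Psi_\sigma$ with $\sigma=A_jt/T_j\ge A_j/16$.

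By Lemma 4(iii), a set of probability at least $w_j\delta_j/(64C)$ is displaced by at least $A_j/(16C\ln(e/\delta_j))$. This exceeds $t^h$ for large $t$, so

$$\mathbb P(|X_t|>t^h)\ge t^{-I(h')-o(1)}.\tag{17}$$

**Splitting the displacement.** Let $L_t$ be the sum of the integers $n_j$ over the complete crossings of sector 1 during $[0,t]$. For a large constant $M$, define a function $R_t$ on the cell by

$$R_t=\begin{cases}M|n_j|\min(1,t/T_j)&\text{in sector 1, lane }j,\\[2pt] 1+MA_j\min(1,t/T_j)\,\mathbf 1_{\mathcal C_{\delta_j}}(x,s)&\text{in sector 2, lane }j,\\[2pt] 0&\text{elsewhere.}\end{cases}$$

Consider a piece of trajectory that lasts at most $t$ and stays in sector 1, or stays in sector 2. Its axial displacement is bounded by the value of $R_t$ at any of its points. In sector 1 this holds because $|\dot x|\le M|n_j|/T_j$ and $x$ moves monotonically by $n_j$ in total. In sector 2 it follows from (9) and Lemma 4(i),(ii).

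Now cut the trajectory at the interfaces and follow the cell index $\lfloor x\rfloor$. A complete crossing of sector 1 changes it by $n_j$. A complete crossing of sector 2, or any piece in sectors 3–8, leaves it unchanged. Only the first and last pieces can be incomplete. Therefore

$$|X_t-L_t|\le3+R_t(\mathbf x(0))+R_t(\mathbf x(t)).\tag{18}$$

Both endpoints are uniformly distributed in the cell. For large $t$ it follows that

$$\mathbb P(|X_t|>t^h)\le2\,\mathbb P(R_t>t^h/4)+\mathbb P(|L_t|>t^h/4).\tag{19}$$

We estimate both terms for $h>\nu$, with a fixed $\nu'\in(\nu,h)$.

**Incomplete crossings.** Note that $T^\lambda\min(1,t/T)\le t^\lambda$ for $0\le\lambda\le1$. By (16), $R_t=O(t^{\nu'})$ in sector 1, so that sector does not contribute for large $t$.

In sector 2, for large $t$, the event $R_t>t^h/4$ requires the point to lie in the channel of a lane with

$$A_j\min(1,t/T_j)\ge t^h/(5M).$$

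Such a lane satisfies both

$$T_j^{h_j}\ge t^h/(5M)\qquad\text{and}\qquad\eta_jt^{h_j}\ge t^h/(5M).$$

For large $t$, the first inequality forces $|j|$ to be so large that $\eta_j<1/(5M)$. The second then forces $h_j>h$.

If $I(h)=\infty$, all lanes with $h_j>h$ have $A_j=0$, and the event is empty. Otherwise we use admissibility, in the form $I(h_j)/h_j\ge I(h)/h$. By Lemma 4(i) and (14), the channel of such a lane has volume at most

$$Cw_jT_j^{-I(h_j)}\le Cw_j\big(T_j^{h_j}\big)^{-I(h)/h}\le C'w_j\,t^{-I(h)}.$$

Summing over $j$ gives

$$\mathbb P(R_t>t^h/4)\le C't^{-I(h)}.\tag{20}$$

**Complete flights.** If all $n_j$ vanish, then $L_t=0$. So let $\nu\ge1/2$.

For $E\subset\Sigma$, the tracers whose first crossing of $\Sigma$ occurs by time $t$ and lies in $E$ have probability at most $t\mu(E)/8$. Since $\dot z$ is bounded, there are at most $Mt$ complete crossings of sector 1. A crossing in lane $j$ lasts at least $T_j/M$, so only lanes with $T_j\le Mt$ occur. Hence

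$$\mathbb P(|L_t|>t^h/4)\le t\,\mu\Big(\max_{k\le Mt}\Big|\sum_{i<k}Z_i\Big|>t^h/4\Big),\qquad Z_i=n_{J_i}\mathbf 1\{T_{J_i}\le Mt\}.$$

Under $\mu$, the $Z_i$ are independent, identically distributed and symmetric. For $m\ge2$ we have $m\nu'>1$, so (16) and $p_j=w_j/T_j$ give

$$\int|Z_0|^m\,d\mu\le C\sum_{T_j\le Mt}w_jT_j^{m\nu'-1}\le C't^{m\nu'-1}.$$

By the inequalities of Doob and Rosenthal, the $m$-th moment of the maximum is at most

$$C\big[(t\cdot t^{2\nu'-1})^{m/2}+t\cdot t^{m\nu'-1}\big]=2Ct^{m\nu'}.$$

Therefore $\mathbb P(|L_t|>t^h/4)\le C_m\,t^{1-m(h-\nu')}$ for every $m\geq 2$. This probability decays faster than any power of $t$.

**Proof of (b).** For $h>\nu$, the last estimate together with (19) and (20) gives

$$\limsup_{t\to\infty}\frac{\ln\mathbb P(|X_t|>t^h)}{\ln t}\le-I(h).$$

At a continuity point $h\le\nu$ we have $I(h)=0$, and this bound is trivial. At any continuity point with $I(h)<\infty$, letting $h'\downarrow h$ in (17) gives the matching lower bound.

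Finally, $|X_t|$ is at least the distance between $x(t)$ and $x(0)$ on $\mathbb R/\mathbb Z$. By mixing, the $q$-th moment of that distance has a positive limit. Lemma 2 now gives (4). ∎

### 3.5 Standard and anomalous scaling of the core

We prove (c). Let $S_k=n_{J_1}+\dots+n_{J_k}$. Under $\mu$ its terms are independent and symmetric.

For $\nu=1/2$ they equal $\pm1$. For $\nu>1/2$, the identity $\mu(|J_1|>k)=e^{-\sqrt k}$ and (15) give $\mu(|n_{J_1}|>n)\sim n^{-1/\nu}$. In both cases $S_k/k^\nu$ converges in law to a nondegenerate symmetric stable variable of index $1/\nu$.

Label a tracer by its last crossing of $\Sigma$ before time 0. This point has law $\tau\,d\mu/8$. By Eagleson's theorem [20], convergence in law of the normalized sums of an ergodic stationary sequence persists under any absolutely continuous probability measure. So $S_k/k^\nu$ has the same limit under $\mathbb P$.

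We have $L_t=S_{N(t)}$, where $N(t)$ counts the complete crossings of sector 1. By (12) and the ergodic theorem, $N(t)/t\to1/8$ almost surely. Lévy's maximal inequality gives, for each $\varepsilon'>0$,

$$\lim_{\varepsilon\to0}\ \limsup_{k\to\infty}\ \mu\Big(\max_{|i-k|\le\varepsilon k}|S_i-S_k|>\varepsilon'k^\nu\Big)=0.$$

The same holds under $\mathbb P$, by absolute continuity. Hence $(S_{N(t)}-S_{\lfloor t/8\rfloor})/t^\nu\to0$ in probability.

Lastly, $R_t\le R_\infty:=\sup_tR_t$, which is finite almost everywhere. By (18) and stationarity, $(X_t-L_t)/t^\nu\to0$ in probability. This completes the proof of Theorem 3. ∎

### 3.6 Anomalous diffusion in a $2d$ time-dependent flow

The same exponents occur in the plane if time replaces the angle $z$, at the price of losing ergodicity.

**Proposition 6.** *Let $I\not\equiv\infty$ be admissible. There is a smooth incompressible field on $\mathbb R\times[0,1]$, periodic in $x$, almost periodic in $t$ and zero on the walls, for which Theorem 3(b) holds for tracers released uniformly at $t=0$.*

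*Proof.* With the parameters (14), put on lane $j$

$$(\dot x,\dot s)=\frac{A_j}{T_j}\cos\frac t{T_j}\;\big(\partial_s\psi_{\delta_j},\,-\partial_x\psi_{\delta_j}\big).$$

By (R), this field is smooth and is a uniform limit of quasiperiodic fields. A tracer in lane $j$ follows $\Psi_\sigma$ with $\sigma=A_j\sin(t/T_j)$.

Thus $|X_t|$ is bounded by the sector-2 expression for $R_t$, and the proof of (20) gives the upper bound. If $8t\le T_j\le16t$, then $\sigma\ge A_j/32$, and the proof of (17) gives the lower bound. Lemma 2 gives the moments. ∎

## 4. Remarks and open problems

Smoothness, incompressibility and full Lagrangian chaos do not force the two-piece law. For example, $\zeta(q)=q-\frac12\ln(1+q)$ is realized with a Gaussian core, although it is strictly convex and has no ballistic branch. Within the family (1), every pair with $1/2\le\nu<1$ and $c_*>0$ occurs, with a core of width $t^\nu$. This includes the values $\nu=0.65$, $c_*=1.04$ fitted in [1] for the convection model, which violate (2).

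The core says as little about the moments as it possibly could. A nondegenerate limit of $X_t/t^\nu$ implies $\zeta(q)\ge\nu q$, and for $1/2\le\nu<1$ Theorem 3(c) shows that it implies nothing more. The limiting density in (c) solves $\partial_tP=-D_\nu(-\partial_x^2)^{1/(2\nu)}P$, which is Fick's equation for $\nu=1/2$. Such an equation can therefore govern the weak limit whatever the admissible $\zeta\ge\nu q$ is. Special cases of this coexistence were known [3,6,9].

The moments, in turn, do not determine the tails, since (4) sees only a convex envelope of $I$. Nor are the exponents determined by ergodic invariants. All our pipe flows have the same return map (11) and the same return time (12), so they are measurably isomorphic.

The authors of [1] suggested that anomalous diffusion is destroyed by arbitrarily small changes of the dynamics. In our family such changes can be exhibited, and they can also create it.

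**Corollary 7.** *Let $\mathbf u$ and $\tilde{\mathbf u}$ be two of the fields constructed for Theorem 3(c). Then $\mathbf u$ is a $C^\infty$ limit of Bernoulli flows that have the exponents $I$, $\zeta$ and $\nu$ of $\tilde{\mathbf u}$.*

*Proof.* Use the parameters of $\mathbf u$ in the lanes $|j|<N$, and those of $\tilde{\mathbf u}$ in the others. By (R), these fields converge to $\mathbf u$ as $N\to\infty$.

Section 3.3 does not depend on the parameters. A change in finitely many lanes affects only the constants in Sec. 3.4. In Sec. 3.5, $n_{J_1}$ remains symmetric and nonzero, and it keeps its tail or stays bounded. ∎

Taking for $\tilde{\mathbf u}$ the field with $\nu=1/2$ and $\zeta(q)=q/2$, we see that each of these anomalous flows is a limit of flows with standard diffusion.

Our results have clear limits. The exponents are controlled up to factors $t^{o(1)}$. The fields are built for the purpose, contain stagnation surfaces and are not analytic. We prove nothing about the particular convection model or the standard map studied in [1]. Two natural problems remain open: the classification for real-analytic fields, and the classification for smooth planar fields that are exactly periodic in time. In the second case there is no third, slow coordinate to time the excursions, so further restrictions may appear.
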